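\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An Improved Bound for the Traveling Salesman Problem with Relaxed Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the traveling salesman problem with $\beta$-relaxed triangle inequality can be approximated in polynomial time within $(\beta+1)(2\beta+1)/4$. This is smaller than M\"omke's ratio $3\beta(\beta+1)/4$ for every $\beta>1$, and it improves on the best published ratio for $1<\beta\leq 6.42$. For squared metrics, and in particular for squared Euclidean distances in arbitrary dimension, we lower the ratio from $9/2$ to $7/2$.

{\bfseries Keywords}: traveling salesman problem, relaxed triangle inequality, Euler tours, powers of graphs

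{\bfseries 2020 Mathematics Subject Classification:} 68W25, 90C27, 05C45
\end{abstract}

\section{Introduction}

Terminology not defined here follows Schrijver, \cite{Sch}. An instance of the traveling salesman problem (TSP) is a complete graph on a set $V$ of at least three vertices, with nonnegative edge weights $c(uv)$. We put $c(vv)=0$. The task is to find a hamiltonian cycle of minimum weight, and this weight is denoted by $\OPT$. For $\beta\geq1$, the problem \emph{$\beta$-TSP} is the restriction to instances satisfying
\begin{equation}
\label{two}
 c(v_0v_2)\leq\beta\bigl(c(v_0v_1)+c(v_1v_2)\bigr)\qquad\text{for all }v_0,v_1,v_2\in V.
\end{equation}

For $\beta=1$, Christofides \cite{Chr} and Serdyukov \cite{Ser} obtained the approximation ratio $3/2$, which was slightly improved in \cite{KKO}. Their algorithm skips the repeated vertices of an Euler tour. For $\beta>1$ it can be arbitrarily expensive to skip many vertices in a row, so one looks for hamiltonian cycles in the square or the cube of a light subgraph. (The \emph{$k$-th power} $G^k$ joins the vertices at distance at most $k$ in $G$.)

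Using the cube of a spanning tree, Andreae and Bandelt \cite{AB} obtained the ratio $(3\beta^2+\beta)/2$, and Andreae \cite{And} lowered it to $\beta^2+\beta$. B\"ockenhauer et al.\ \cite{BHKSU} obtained $3\beta^2/2$. Bender and Chekuri \cite{BC} derived the ratio $4\beta$ from Fleischner's theorem that the square of a 2-connected graph is hamiltonian, \cite{Fle}. In 2015, M\"omke \cite{Mom} reached $3\beta(\beta+1)/4$ by means of an eulerian multigraph of maximum degree four. To our knowledge, the smaller of the last two ratios is still the best published bound for every $\beta>1$. For recent progress in the range $\beta<1$, see \cite{LSZ}.

Our algorithm shortcuts walks of at most three edges. It is useful to describe the cost of such a shortcut by separate parameters.

\begin{definition}
An instance has the \emph{$(\beta,\lambda,\mu)$ property} if it satisfies \eqref{two} and
\begin{equation}
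\label{three}
 c(v_0v_3)\leq\lambda\,c(v_0v_1)+\mu\,c(v_1v_2)+\lambda\,c(v_2v_3)
\end{equation}
for all, not necessarily distinct, $v_0,v_1,v_2,v_3\in V$.
\end{definition}

Weights and parameters are taken to be rational. Irrational parameters may be rounded up, at an arbitrarily small loss in the ratio. We can now state our result.

\begin{theorem}
\label{main}
Let $1\leq\beta\leq\lambda$ and $\mu\geq2\beta-1$. Given an instance with the $(\beta,\lambda,\mu)$ property, one can find in deterministic polynomial time a hamiltonian cycle of weight at most
\[
 \frac{1+2\beta+2\lambda+\mu}{4}\,\OPT.
\]
In particular, $\beta$-TSP can be approximated within $(\beta+1)(2\beta+1)/4$ for every $\beta\geq1$.
\end{theorem}

The last ratio is smaller than M\"omke's by $(\beta^2-1)/4$. It is smaller than $4\beta$ for $1\leq\beta<(13+\sqrt{161})/4=6.42\ldots$.

The multigraph we use is of the type introduced in \cite{Mom}: a spanning tree of maximum degree three, together with a parity correction of maximum degree two. The improvement has two sources. First, we shortcut a suitable Euler tour in two complementary ways, so that no edge of the tree ever has both of its ends skipped. Second, we choose the parity correction with respect to modified weights, which include the cost of the shortcuts it causes.

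A standard source of instances of $\beta$-TSP is given by the weights $c=\rho^\alpha$, where $\rho$ is a metric and $\alpha\geq1$. They arise in power assignment for wireless networks, see \cite{dB}. By convexity they have the $(2^{\alpha-1},3^{\alpha-1},3^{\alpha-1})$ property. Moreover, $3^{\alpha-1}\geq2^\alpha-1$ for $\alpha\geq2$, and the reverse inequality holds for $1\leq\alpha\leq2$, because $x^{\alpha-1}$ is convex in the first range and concave in the second. Taking $\mu=\max\{3^{\alpha-1},2^\alpha-1\}$ in Theorem \ref{main}, we obtain the following.

\begin{corollary}
\label{powers}
If the weights are the $\alpha$-th powers of a metric, then the TSP can be approximated within $(2^\alpha+3^{\alpha-1})/2$ for $1\leq\alpha\leq2$, and within $(1+2^\alpha+3^\alpha)/4$ for $\alpha\geq2$.
\end{corollary}

For $\alpha=2,3,4$ these ratios are $7/2$, $9$ and $49/2$. The results of \cite{BC} and \cite{Mom} give $9/2$, $15$ and $32$, respectively.

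\section{Preliminaries}

We need two known algorithms and three lemmas. For a set $F$ of edges, $d_F(v)$ is the number of edges of $F$ at $v$, and $c(F)$ is the total weight of $F$.

\begin{theorem}\emph{\textbf{\cite{SL}}}
\label{tree}
Let $G$ be a graph with edge weights, let $k$ be an integer, and suppose that $G$ has a spanning tree of maximum degree at most $k$. One can find in polynomial time a spanning tree of maximum degree at most $k+1$ which is no heavier than any spanning tree of maximum degree at most $k$.
\end{theorem}

The next theorem is a classical consequence of Edmonds' weighted matching algorithm.

\begin{theorem}\emph{\textbf{\cite{Sch}}}
\label{factor}
Given a graph with edge weights and an integer $f(v)$ for every vertex $v$, one can find in polynomial time a set $F$ of edges of minimum weight with $d_F(v)=f(v)$ for all $v$, provided such a set exists.
\end{theorem}

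Let $T$ be a spanning tree of maximum degree at most three in the complete graph on $V$. A set $J$ of edges of this complete graph is a \emph{parity set} for $T$ if
\[
 d_J(v)=1\ \text{ when }d_T(v)\in\{1,3\},\qquad
 d_J(v)\in\{0,2\}\ \text{ when }d_T(v)=2.
\]
We write $T+J$ for the multigraph on $V$ whose edge set is the disjoint union of $T$ and $J$. An edge lying in both sets thus gives two parallel edges, a \emph{$T$-edge} and a \emph{$J$-edge}. The multigraph $T+J$ is connected, and all its degrees are 2 or 4.

The first lemma is the parity correction step of \cite{Mom}. We state it for arbitrary weights, since we shall not apply it to $c$ itself.

\begin{lemma}
\label{parity}
Given $T$ and any edge weights $w$ on the complete graph, one can find in polynomial time a parity set $J$ for $T$ such that $w(J)\leq w(C)/2$ for every hamiltonian cycle $C$.
\end{lemma}

\begin{proof}
The number of vertices of odd degree in $T$ is even and positive. These vertices divide $C$ into an even number of paths. Taking the paths alternately, we partition the edges of $C$ into two parity sets. Hence a parity set of minimum weight has the required property.

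To find one, attach to every vertex $v$ with $d_T(v)=2$ a triangle $vv'v''$, where $v',v''$ are new vertices and the three edges have weight zero. Put $f(v)=2$ for these vertices $v$, and put $f=1$ at all other vertices, old or new. An edge set with these degrees contains from each triangle either $v'v''$ alone, or exactly $vv'$ and $vv''$. So the restrictions of such edge sets to the original graph are precisely the parity sets, and Theorem \ref{factor} applies.
\end{proof}

Let $H$ be a connected loopless multigraph with all degrees 2 or 4, and let $V_4(H)$ be its set of vertices of degree 4. A \emph{passage} of an Euler tour of $H$ is an occurrence of a vertex in the tour, together with the edges before and after that occurrence. Every edge lies in exactly two passages, one at each end. A vertex of degree 2 has one passage. A vertex of degree 4 has two, and they form one of the three \emph{pairings} of its edges, that is, partitions into two pairs.

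The second lemma is a special case of a theorem of Kotzig, \cite{Kot}. We include the usual proof because we need it to be algorithmic.

\begin{lemma}
\label{kotzig}
Suppose that one pairing is forbidden at every vertex of $V_4(H)$. Then one can find in polynomial time an Euler tour of $H$ which uses no forbidden pairing.
\end{lemma}

\begin{proof}
Choose an allowed pairing at every vertex of $V_4(H)$. This decomposes $H$ into closed trails. If there is more than one trail, then two of them meet at some $v\in V_4(H)$, since $H$ is connected. Each of the two other pairings at $v$ merges these trails into one, and at least one of the two is allowed. Repeat this step until a single trail remains.
\end{proof}

The third lemma will determine which passages are skipped.

\begin{lemma}
\label{colour}
Let $T$ be a spanning tree of $H$, and fix an Euler tour of $H$. The passages at the vertices of $V_4(H)$ can be coloured with the colours $1$ and $2$, in polynomial time, so that
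\begin{itemize}
\item[(i)] the two passages at any vertex of $V_4(H)$ have different colours; and
\item[(ii)] if an edge of $T$ has both ends in $V_4(H)$, then the two passages containing it have different colours.
\end{itemize}
\end{lemma}

\begin{proof}
The subgraph of $T$ induced by $V_4(H)$ is a forest. Choose a root in each component, and give the two passages at the root different colours. Then proceed away from the roots. When a vertex $v$ is reached from its parent by an edge $e$, condition (ii) determines the colour of the passage at $v$ containing $e$, and condition (i) determines the colour of the other passage at $v$. Every edge of the forest is treated exactly once, so both conditions hold.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
We first describe the algorithm.

\medskip\noindent
\emph{Step 1.} An optimal hamiltonian cycle contains a spanning tree of maximum degree two. So Theorem \ref{tree}, with $k=2$, gives a spanning tree $T$ of maximum degree at most three with $c(T)\leq\OPT$. Let $U_j=\{v\in V:d_T(v)=j\}$, and let $s(v)$ be the total weight of the edges of $T$ at $v$. Then
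\begin{equation}
\label{sum}
 \sum_{v\in V}s(v)=2c(T).
\end{equation}

\medskip\noindent
\emph{Step 2.} Put $\pi(v)=\frac{\lambda-1}{4}s(v)$ for $v\in U_2$, and $\pi(v)=0$ otherwise. Apply Lemma \ref{parity} to the weights
\[
 w(uv)=\frac{1+\mu}{2}\,c(uv)+\pi(u)+\pi(v).
\]
An optimal hamiltonian cycle has two edges at every vertex. Hence the resulting parity set $J$ satisfies
\begin{equation}
\label{join}
 w(J)\leq\frac{1+\mu}{4}\,\OPT+\frac{\lambda-1}{4}\sum_{v\in U_2}s(v).
\end{equation}
Set $H=T+J$. Then $V_4(H)$ consists of $U_3$ and of the vertices $v\in U_2$ with $d_J(v)=2$.

\medskip\noindent
\emph{Step 3.} Forbid one pairing at each $v\in V_4(H)$, as follows.
\begin{itemize}
\item If $v\in U_2$, forbid the pairing which puts the two $J$-edges together.
\item If $v\in U_3$, choose a heaviest $T$-edge at $v$, and forbid the pairing which puts it together with the unique $J$-edge at $v$.
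\end{itemize}
Let $W$ be an Euler tour given by Lemma \ref{kotzig}. It has two properties.
\begin{itemize}
\item[(a)] No passage contains two $J$-edges.
\item[(b)] At $v\in U_3$, the $T$-edge sharing a passage with the $J$-edge has weight at most $s(v)/2$.
\end{itemize}
Indeed, two $J$-edges meet only at vertices of $U_2\cap V_4(H)$, which gives (a). The edge in (b) is no heavier than another $T$-edge at $v$, namely the chosen one.

\medskip\noindent
\emph{Step 4.} Colour the passages of $W$ at the vertices of $V_4(H)$ by Lemma \ref{colour}, using the spanning tree formed by the $T$-edges. For $i=1,2$, let $C_i$ be the cyclic sequence of vertices obtained from $W$ by \emph{skipping} the passages of colour $i$ and \emph{keeping} all the others. By Lemma \ref{colour}(i), exactly one passage is kept at every vertex. So $C_1$ and $C_2$ are hamiltonian cycles. Return the lighter one.

\medskip
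All four steps take polynomial time. It remains to bound $c(C_1)+c(C_2)$.

Fix $i\in\{1,2\}$. The kept passages cut $W$ into walks, which we call \emph{segments}. The segments partition the edges of $H$, and each edge of $C_i$ joins the two ends of one segment. By Lemma \ref{colour}(ii),
\begin{itemize}
\item[(c)] an edge whose two passages are both skipped is a $J$-edge.
\end{itemize}
If three consecutive passages were skipped, the middle one would contain two $J$-edges by (c), contrary to (a). Hence every segment has at most three edges. In a segment with three edges, the middle edge is a $J$-edge by (c), and the outer edges are $T$-edges by (a).

For an edge $e$ of $H$, define
\[
 a_i(e)=\begin{cases}
 1&\text{if the segment of $e$ has one edge},\\
 \beta&\text{if the segment of $e$ has two edges},\\
 \lambda&\text{if $e$ is an outer edge of a segment with three edges},\\
 \mu&\text{if $e$ is the middle edge of a segment with three edges}.
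 \end{cases}
\]
By \eqref{two} and \eqref{three},
\begin{equation}
\label{charge}
 c(C_i)\leq\sum_{e\in E(H)}a_i(e)\,c(e).
\end{equation}
Let $a(e)=(a_1(e)+a_2(e))/2$. We estimate $a(e)$ separately for the two kinds of edges.

\medskip\noindent
\emph{Case 1.} $e$ is a $J$-edge.

If both passages containing $e$ are skipped for one of the two cycles, then both are kept for the other. In this case $a(e)=(1+\mu)/2$.

Otherwise $e$ is the middle edge of a segment with three edges for neither cycle. Being a $J$-edge, it cannot be an outer edge of such a segment. Thus $a(e)\leq\beta\leq(1+\mu)/2$. Summing over the $J$-edges, we get
\begin{equation}
\label{Jedges}
 \sum_{e\in J}a(e)c(e)\leq\frac{1+\mu}{2}\,c(J).
\end{equation}

\medskip\noindent
\emph{Case 2.} $e$ is a $T$-edge.

By (c), at most one passage containing $e$ is skipped for $C_i$. If none is skipped, then $a_i(e)=1$. Suppose that the passage $P$ containing $e$ is skipped. If $P$ contains a $J$-edge, then $a_i(e)\in\{\beta,\lambda\}$, so $a_i(e)\leq\lambda$. If $P$ consists of two $T$-edges, then by (c) these two edges form a whole segment, and $a_i(e)=\beta$.

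For a coloured passage $P$, let $t(P)$ be the total weight of its $T$-edges, and put
\[
 g(P)=\begin{cases}
 (\lambda-1)\,t(P)&\text{if $P$ contains a $J$-edge},\\
 (\beta-1)\,t(P)&\text{otherwise}.
 \end{cases}
\]
We have shown that $\sum_{e\in T}a_i(e)c(e)$ exceeds $c(T)$ by at most the sum of $g(P)$ over the passages of colour $i$. Write $g(v)$ for the sum of $g(P)$ over the two passages at $v\in V_4(H)$. Averaging over $i=1,2$ gives
\[
 \sum_{e\in T}a(e)c(e)\leq c(T)+\frac12\sum_{v\in V_4(H)}g(v).
\]

If $v\in U_2\cap V_4(H)$, then by (a) each passage at $v$ contains one $T$-edge and one $J$-edge. Since $d_J(v)=2$, we have
\[
 \tfrac12\,g(v)=\tfrac12(\lambda-1)s(v)=d_J(v)\,\pi(v).
\]
If $v\in U_3$, let $x$ be the weight of the $T$-edge sharing a passage with the $J$-edge at $v$. Then $x\leq s(v)/2$ by (b). As $\lambda\geq\beta$,
\[
 \tfrac12\,g(v)=\tfrac12\bigl((\beta-1)s(v)+(\lambda-\beta)x\bigr)
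 \leq\frac{\beta+\lambda-2}{4}\,s(v).
\]
Therefore
\begin{equation}
\label{Tedges}
 \sum_{e\in T}a(e)c(e)\leq c(T)+\frac{\beta+\lambda-2}{4}\sum_{v\in U_3}s(v)
 +\sum_{v\in V}d_J(v)\pi(v).
\end{equation}

\medskip
We now combine the two cases. The right-hand side of \eqref{Jedges} and the last sum in \eqref{Tedges} add up to $w(J)$. Hence \eqref{charge} and \eqref{join} yield
\begin{align*}
 \frac{c(C_1)+c(C_2)}{2}
 &\leq c(T)+\frac{\beta+\lambda-2}{4}\sum_{v\in U_3}s(v)+w(J)\\
 &\leq c(T)+\frac{\beta+\lambda-2}{4}\sum_{v\in U_2\cup U_3}s(v)+\frac{1+\mu}{4}\,\OPT,
\end{align*}
where we used $\lambda-1\leq\beta+\lambda-2$. By \eqref{sum} and $c(T)\leq\OPT$, this is at most
\[
 \frac{\beta+\lambda}{2}\,c(T)+\frac{1+\mu}{4}\,\OPT
 \leq\frac{1+2\beta+2\lambda+\mu}{4}\,\OPT.
\]
This proves the first statement.

For the second statement, consider any instance of $\beta$-TSP. Applying \eqref{two} twice, in the two possible orders, we obtain
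\begin{align*}
 c(v_0v_3)&\leq\beta\,c(v_0v_1)+\beta^2c(v_1v_2)+\beta^2c(v_2v_3),\\
 c(v_0v_3)&\leq\beta^2c(v_0v_1)+\beta^2c(v_1v_2)+\beta\,c(v_2v_3).
\end{align*}
Their average is \eqref{three} with $\lambda=(\beta+\beta^2)/2\geq\beta$ and $\mu=\beta^2\geq2\beta-1$. The resulting ratio is $(2\beta^2+3\beta+1)/4=(\beta+1)(2\beta+1)/4$.
\end{proof}

If segments with three edges could always be avoided, then a parity set of minimum weight would give the ratio $3\beta/2$. We end this section by showing that they cannot: the square of $T+J$ need not be hamiltonian.

Join two vertices $u,v$ by four internally disjoint paths $up_iq_ir_iv$, $i=1,2,3,4$. To each of their twelve inner vertices $x$, attach a pendant path $xx'x''$. Call the resulting graph $G$. Let $T$ be obtained from $G$ by deleting $up_1$, $up_2$ and $r_3v$. Let $J$ consist of these three edges and the 24 edges of the pendant paths. Then $T$ is a spanning tree of maximum degree three, $J$ is a parity set for $T$, and $G$ is the simple graph underlying $T+J$.

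Suppose that $G^2$ has a hamiltonian cycle $C$. The only neighbours of $x''$ in $G^2$ are $x$ and $x'$. So $C$ contains the path $xx''x'$, and the other neighbour of $x'$ on $C$ is one of the two neighbours of $x$ on its $uv$-path. Call $i$ \emph{left} if $q_i'p_i\in C$, and \emph{right} if $q_i'r_i\in C$. If $i$ is left, then $p_i'u\in C$, since the edge $p_i'q_i$ would close a cycle of length six. Likewise, $r_i'v\in C$ if $i$ is right. Hence two indices are left and two are right, and this accounts for all edges of $C$ at $u$ and $v$. For a left index $i$ it follows that $r_i'q_i\in C$, so $C$ contains the path
\[
 u,\,p_i',\,p_i'',\,p_i,\,q_i',\,q_i'',\,q_i,\,r_i',\,r_i'',\,r_i .
\]
For a right index $j$, it contains the symmetric path from $v$ to $p_j$. These four paths cover all vertices. For $i\neq j$ the vertices $r_i$ and $p_j$ are at distance four in $G$. So $C$ must join the two vertices $r_i$ with $i$ left to each other. This closes a cycle which misses $v$, a contradiction.

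Now give a pair of vertices the weight $1$, $\beta$ or $\beta^2$ according as their distance in $G$ is one, two, or at least three. These weights satisfy \eqref{two}. We have $c(T)+c(J)=64$, whereas every hamiltonian cycle has weight at least $\beta^2$. Thus no bound of the form $h(\beta)\,(c(T)+c(J))$ with $h(\beta)=o(\beta^2)$ holds for all trees and parity sets. This is a limitation of such bounds only, and not a lower bound on the approximability of $\beta$-TSP.

\section{Conclusion}

We have proved that $\beta$-TSP can be approximated within $(\beta+1)(2\beta+1)/4$, and that the TSP for squared metrics can be approximated within $7/2$. We have not obtained the ratio $3\beta/2$, which would be the natural extension of the bound of Christofides and Serdyukov, and we do not improve on $4\beta$ for $\beta\geq(13+\sqrt{161})/4$. The example above shows that $3\beta/2$ cannot follow from a better shortcutting lemma for an arbitrary multigraph $T+J$. A proof along these lines would have to choose the tree or the parity set more carefully, or make use of further edges.

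\end{document}
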